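\documentclass[10pt,leqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{teorema}{Theorem}[section]
\newtheorem{prop}[teorema]{Proposition}
\newtheorem{co}[teorema]{Corollary}
\newtheorem{lemma}[teorema]{Lemma}
\newtheorem{df}[teorema]{Definition}
\newtheorem{quest}[teorema]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ss}{\mathbb{S}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\emb}{\operatorname{em}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ii}{\mathrm{i}}

\title[DiPerna--Lions theory on the space of probability measures]{A sharp DiPerna--Lions theory on the metric measure space of probability measures}
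\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the reference measures for which the DiPerna--Lions theory holds on the Wasserstein space over a closed Riemannian manifold of dimension at least two. A measure $Q$ on this space is preserved by all the divergence-free vector fields of the manifold precisely when it is the law of $a_0\nu+\sum_{i\geq1}a_i\delta_{x_i}$, where $\nu$ is the normalized volume, the masses $a_1\geq a_2\geq\dots$ are random, and the positions are independent and uniform. For such a $Q$ and $1<p<\infty$, we prove that the continuity equation $\partial_tM_t+\dv_{\PP}(b_tM_t)=0$ is well posed for all divergence-free non-local vector fields of class $W^{1,p}$ if and only if
\[\sum_{n\geq1}\Big(\frac{\log(1/a_n)}{n}\Big)^{\frac{p}{p-1}}=\infty\quad\text{almost surely.}\]

The theory therefore holds for the Dirichlet--Ferguson measure for every $p>1$, and we show that it fails for $p=1$. For the Pitman--Yor measures it fails for every finite $p$. As an application, incompressible mean-field equations with Sobolev interaction kernels have a unique and stable flow on Dirichlet--Ferguson almost every initial measure. When the masses decay slowly, uniqueness is lost already for a Sobolev external field and a smooth interaction.
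\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}

The space of probability measures over a manifold has no canonical volume, and several substitutes have been put forward, among them the entropic measure \cite{vRS09,Stu24} and the Dirichlet--Ferguson measure \cite{Del22,Del24}. They have mainly served to construct diffusions. Pinzi \cite{Pin25} began the study of first order evolutions on the resulting metric measure spaces. For reference measures concentrated on purely atomic measures, and under capacity and integrability conditions, he proved that absolutely continuous solutions of the continuity equation are superpositions of motions of atoms with constant masses. In finite dimensions, the superposition principle is one half of the theory of DiPerna--Lions \cite{DL89} and Ambrosio \cite{Amb04}. The other half is uniqueness for Sobolev vector fields. Here we prove this second half on the Wasserstein space, and we find exactly the reference measures for which it is true.

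Throughout, $\Ss$ is a closed connected Riemannian manifold of dimension $d\geq2$, isometrically embedded in some $\R^D$. Its volume measure $\nu$ has total mass one, and $\PP:=\PP(\Ss)$. Any smooth positive probability density can play the role of $\nu$, after a conformal change of the metric which alters neither the equations nor the function spaces below.

\bigskip

\noindent\textbf{Continuity equation and regular flows.}
A \emph{non-local vector field} is a Borel map $b:[0,T]\times\Ss\times\PP\to\R^D$ with $b(t,x,\mu)\in T_x\Ss$. It drives an evolution of measures,
\begin{equation}\label{eq:NL}
\partial_t\mu_t+\dv(b_t(\cdot,\mu_t)\mu_t)=0,
\end{equation}
which we regard as an ordinary differential equation in $\PP$. The associated continuity equation, for curves $(M_t)\subset\PP(\PP)$, is
\begin{equation}\label{eq:CE}
\partial_tM_t+\dv_{\PP}(b_tM_t)=0.
\end{equation}
The weak formulations are recalled in Section \ref{sec:prel}. Fix a reference measure $Q\in\PP(\PP)$. A solution of \eqref{eq:CE} is \emph{regular} if $M_t\leq CQ$ for some $C$ and all $t$. A \emph{regular flow} is a Borel map $\Phi:\PP\to C([0,T];\PP)$ such that $t\mapsto\Phi_t(\mu)$ solves \eqref{eq:NL} with initial datum $\mu$ for $Q$-a.e.\ $\mu$, and $(\Phi_t)_\sharp Q\leq CQ$ for all $t$. We call $b$ \emph{$Q$-divergence-free} if the constant curve $M_t\equiv Q$ solves \eqref{eq:CE}.

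\begin{quest}\label{quest}
For which $Q$ do divergence-free vector fields with Sobolev regularity generate a unique measure-preserving flow on $(\PP,W_2,Q)$, as they do on $(\Ss,\nu)$?
\end{quest}

\bigskip

\noindent\textbf{Incompressible reference measures.}
The first requirement is that the divergence-free fields of $\Ss$ remain divergence-free on $\PP$. We say that $Q$ is \emph{incompressible} if every smooth vector field $v$ on $\Ss$ with $\dv v=0$, seen as a non-local field independent of $t$ and $\mu$, is $Q$-divergence-free. Let
\[\overline{\mathbf T}:=\Big\{\ba=(a_i)_{i\geq1}\ :\ a_1\geq a_2\geq\dots\geq0,\ \sum_{i\geq1}a_i\leq1\Big\},\qquad a_0:=1-\sum_{i\geq1}a_i,\]
and let $\lambda$ be the law of a sequence $\bx=(x_i)_{i\geq0}$ of independent points with law $\nu$. For $\Pi\in\PP(\overline{\mathbf T})$ we set
\[\emb(\ba,\bx):=a_0\nu+\sum_{i\geq1}a_i\delta_{x_i},\qquad Q_\Pi:=\emb_\sharp(\Pi\otimes\lambda).\]
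The point $x_0$ does not enter $\emb$ and will stand for a point of the diffuse part. When $a_0=0$ almost surely, these are the reference measures of \cite{Del24,Pin25}. There is essentially no other choice.

\begin{teorema}\label{thm:class}
A measure $Q\in\PP(\PP)$ is incompressible if and only if $Q=Q_\Pi$ for some $\Pi\in\PP(\overline{\mathbf T})$.
\end{teorema}

This is a smooth version of Kallenberg's description of symmetrically distributed random measures \cite{Kal75}, and its proof uses Kingman's random partitions \cite{Kin78}.

\bigskip

\noindent\textbf{Sobolev vector fields and the main result.}
The velocity of the $i$-th particle is
\[b_i(t,\ba,\bx):=b(t,x_i,\emb(\ba,\bx)).\]
We write $\nabla_j$ for the weak gradient in $x_j$, the other variables being fixed.

\begin{df}\label{def:sob}
Let $p\in[1,\infty)$ and $Q=Q_\Pi$. Put
\[|Db_i|^2:=|\nabla_ib_i|^2+\sum_{j\geq1,\ j\neq i,\ a_j>0}\frac{|\nabla_jb_i|^2}{a_j}.\]
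We write $b\in\WW^p(Q)$ if there is $B\in L^1(\Pi)$ such that, for $\Pi$-a.e.\ $\ba$ and every $i\geq0$ with $a_i>0$, these weak gradients exist and
\[\int_0^T\!\!\int\big(|b_i|^p+|Db_i|^p\big)\,d\lambda\,dt\leq B(\ba)^p.\]
\end{df}

The weights $1/a_j$ are those of the metric $W_2$. For a smooth field, the sum over $j$ is the squared $L^2(\mu)$ norm of the Wasserstein gradient of $\mu\mapsto b(t,x_i,\mu)$, restricted to the other atoms. Thus the definition asks for one derivative in $x$ and one in $\mu$, with a bound that does not depend on the particle. For $p>1$, let $p'$ be the conjugate exponent and
\[\Sigma_p(\ba):=\sum_{n\geq1}\Big(\frac{\log(1/a_n)}{n}\Big)^{p'}\in[0,\infty],\]
with $\log(1/0)=\infty$. Together with Theorem \ref{thm:class}, our main result answers Question \ref{quest}.

\begin{teorema}\label{thm:main}
Let $Q=Q_\Pi$ and $p\in(1,\infty)$. The following are equivalent:
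\begin{enumerate}
\item $\Sigma_p(\ba)=\infty$ for $\Pi$-a.e.\ $\ba$;
\item for every $b\in\WW^p(Q)$, two regular solutions of \eqref{eq:CE} with the same initial datum coincide;
\item every $Q$-divergence-free $b\in\WW^p(Q)$ has a regular flow $\Phi$, unique up to $Q$-null sets; moreover $(\Phi_t)_\sharp Q=Q$, and every regular solution of \eqref{eq:CE} is given by $M_t=(\Phi_t)_\sharp M_0$.
\end{enumerate}
If \textup{(1)} fails, there is a bounded $Q$-divergence-free $b\in\WW^p(Q)$ for which \eqref{eq:CE} has a solution with
\begin{equation}\label{eq:bad}
M_0=Q,\qquad M_t\leq2Q\ \text{ for all }t,\qquad M_T\neq Q.
\end{equation}
\end{teorema}

The flow in (3) is stable under $L^1$ perturbations of the field, see Proposition \ref{prop:stab}. If $\log(1/a_n)\asymp n^\gamma$, condition (1) reads $\gamma\geq1/p$. For the Dirichlet--Ferguson measure with intensity $\beta\nu$ one has $n^{-1}\log(1/a_n)\to1/\beta$ almost surely \cite{Kin75}. The theory then holds for every $p>1$, and Proposition \ref{prop:sharp} shows that it fails for $p=1$. For the Pitman--Yor measures with index $\alpha\in(0,1)$, the sequence $n^{1/\alpha}a_n$ has a positive finite limit \cite{PY97}, and the theory fails for every finite $p$.

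\bigskip

\noindent\textbf{Application to mean-field equations.}
The basic examples are given by an external field and a two-body interaction,
\begin{equation}\label{eq:twobody}
b(t,x,\mu)=V(t,x)+\int_{\Ss\setminus\{x\}}K(t,x,y)\,d\mu(y),\qquad\dv V=0,\quad\dv_xK=0,
\end{equation}
where the integral is set to zero if it does not converge.

\begin{co}\label{co:DF}
Let $Q$ be a Dirichlet--Ferguson measure with intensity $\beta\nu$, let $p>1$, and let $b$ be as in \eqref{eq:twobody} with $V\in L^p(0,T;W^{1,p}(\Ss))$ and $K\in L^p(0,T;W^{1,p}(\Ss\times\Ss))$. Then \eqref{eq:NL} has a unique regular flow $\Phi$, and $\Phi$ preserves $Q$. Uniformly in time and in $Q$-probability, $\Phi$ is the limit of the flows of any smooth divergence-free $L^1$ approximations of $V$ and $K$. It is also the limit, as $N\to\infty$, of the flows in which only the atoms of mass larger than $1/N$ act on the others.
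\end{co}

Thus the kernel may be unbounded and the initial datum singular at the same time. For instance, on the two-dimensional torus one can take a cut-off of $\nabla^\perp|x-y|^s$ for any $s>0$. The restriction on the masses is needed for these fields as well.

\begin{teorema}\label{thm:kernel}
Let $Q=Q_\Pi$ and $\gamma\in(0,1)$, and assume that $\sup_nn^{-\gamma}\log(1/a_n)<\infty$ with positive $\Pi$-probability. There are a bounded field $V$, belonging to $L^p(0,T;W^{1,p}(\Ss))$ for all $p<1/\gamma$, and a kernel $K\in C^\infty([0,T]\times\Ss\times\Ss)$ such that the field \eqref{eq:twobody} is $Q$-divergence-free and \eqref{eq:CE} has a solution satisfying \eqref{eq:bad}.
\end{teorema}

Without $K$, the atoms would move independently along the DiPerna--Lions flow of $V$. It is the smooth interaction that destroys uniqueness. Within the class \eqref{eq:twobody}, our results identify the critical exponent $\gamma=1/p$, but we do not claim that condition (1) is the exact borderline there.

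\bigskip

\noindent\textbf{Earlier work and strategy.}
For arbitrary initial measures, uniqueness for \eqref{eq:NL} is classical for Lipschitz fields \cite{Dob79} and extends to dissipative ones \cite{CSS23}. For \eqref{eq:CE}, it is proved in \cite{PS25} under a Lipschitz condition. DiPerna--Lions theories in infinite dimensions exist on Wiener spaces \cite{AF09} and on metric measure spaces with a Bakry--\'Emery bound \cite{AT14}, and such a bound is proved in \cite{Pin25} for suitable $Q_\Pi$. However, \cite{AT14} requires control of the operator norm of the symmetric derivative of $b$. For a field $V(x)$, this operator multiplies by $\nabla^{\rm sym}V$ at each atom. With infinitely many atoms, its norm is almost surely $\|\nabla^{\rm sym}V\|_{L^\infty}$, so that genuinely Sobolev fields are excluded. To our knowledge, no uniqueness theorem for Sobolev non-local fields was available.

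Our uniqueness proof is Lagrangian, in the manner of Crippa and De Lellis \cite{CD08}, and begins with a form of Pinzi's atomic superposition principle. The $N$ heaviest atoms amplify errors at a rate of order $N^{1/p}$, while the remaining ones produce an error of order $\sqrt{a_N}$, up to powers of $N$. An error which starts from the lightest atoms must cross every dyadic range of indices, and $\Sigma_p=\infty$ says that this takes infinite time. To obtain the exact rate we need a Lusin--Lipschitz inequality on $\Ss^N$ whose constant depends neither on $N$ nor on the masses. Dimension-free inequalities of this kind were found by Ambrosio, Bru\`e and Trevisan \cite{ABT18} in Gaussian and $\operatorname{RCD}(K,\infty)$ spaces. Our weighted products need not have a uniform lower Ricci bound, and we give a different proof.

The counterexamples realize this cascade of errors in finite time. Information enters from infinitely small scales, as in the examples of Tsirelson \cite{Tsi75} and Depauw \cite{Dep03}. It is amplified by the alternating random shears of Pierrehumbert \cite{Pie94}, which we control through a negative moment of the separation, as is done in \cite{BCG23}.

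\bigskip

\noindent\textbf{Plan of the paper.} \textbf{Section \ref{sec:prel}} collects the notation and the results that we quote. \textbf{Section \ref{sec:class}} classifies the incompressible measures. \textbf{Section \ref{sec:counter}} contains the counterexamples, and \textbf{Section \ref{sec:uniq}} the uniqueness theorem. In \textbf{Section \ref{sec:flows}} we construct the flows, prove their stability, and treat mean-field equations.

\section{Preliminaries}\label{sec:prel}

We use the following notation.
\begin{center}
\begin{tabular}{ll}
$|x-y|$ & the distance of $\R^D$, equivalent on $\Ss$ to the Riemannian one\\
$\mu[x]$ & the mass $\mu(\{x\})$\\
$\bmu=(\mu_t)$, $\mathfrak e_t$ & a curve in $C([0,T];\PP)$, and the evaluation $\bmu\mapsto\mu_t$\\
$L_\phi(\mu)$ & the integral $\int\phi\,d\mu$\\
$\|r\|$ & the distance from $r\in\R$ to $\Z$\\
$C,c$ & positive constants, which may change from line to line
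\end{tabular}
\end{center}

\subsection{Superposition principles}
A curve $\bmu\in C([0,T];\PP)$ solves \eqref{eq:NL} if $\int_0^T\!\int|b_t(x,\mu_t)|\,d\mu_t\,dt<\infty$ and the equation holds in the sense of distributions. A \emph{cylinder function} is $F=\Psi(L_{\phi_1},\dots,L_{\phi_k})$ with $\Psi$ and the $\phi_l$ smooth, and $\nabla_WF(x,\mu):=\sum_l\partial_l\Psi\,\nabla\phi_l(x)$. A narrowly continuous curve $(M_t)$ solves \eqref{eq:CE} if
\begin{equation}\label{eq:integrability}
\int_0^T\!\!\int\!\!\int|b_t(x,\mu)|\,d\mu(x)\,dM_t(\mu)\,dt<\infty
\end{equation}
and, for every cylinder function $F$,
\[\frac{d}{dt}\int F\,dM_t=\int\!\!\int\nabla_WF(x,\mu)\cdot b_t(x,\mu)\,d\mu(x)\,dM_t(\mu)\quad\text{in }\mathcal D'(0,T).\]

The next statements are \cite[Theorem 8.2.1]{AGS08} and \cite[Theorem 1.2]{PS25}, applied in $\R^D$; see also \cite[Section 6]{Pin25}.

\begin{teorema}\label{thm:sup}
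\textup{(a)} If $\bmu$ solves \eqref{eq:NL}, there is $\sigma\in\PP(C([0,T];\Ss))$ with time marginals $\mu_t$, concentrated on absolutely continuous curves such that $\dot\gamma_t=b(t,\gamma_t,\mu_t)$ for a.e.\ $t$.

\textup{(b)} If $(M_t)$ solves \eqref{eq:CE}, there is $\Lambda\in\PP(C([0,T];\PP))$ with $(\mathfrak e_t)_\sharp\Lambda=M_t$, concentrated on solutions of \eqref{eq:NL}.
\end{teorema}

Conversely, by the chain rule, the marginals of a measure $\Lambda$ concentrated on solutions of \eqref{eq:NL} solve \eqref{eq:CE} whenever \eqref{eq:integrability} holds. We call such a $\Lambda$ a \emph{regular plan} if $(\mathfrak e_t)_\sharp\Lambda\leq CQ$ for some $C$ and all $t$. For $Q=Q_\Pi$ and Borel $f\geq0$,
\begin{equation}\label{eq:campbell}
\int\!\!\int f(x,\mu)\,d\mu(x)\,dQ(\mu)=\int\sum_{i\geq0}a_i\int f(x_i,\emb(\ba,\bx))\,d\lambda\,d\Pi.
\end{equation}
In particular, if $b\in\WW^p(Q)$, the marginals of every regular plan satisfy \eqref{eq:integrability}.

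\subsection{Two dimension-free inequalities}
The measure $\nu$ has a positive Cheeger constant. By the tensorization theorem of Bobkov and Houdr\'e \cite{BH97}, there is $C=C(\Ss)$ such that, for all $N$ and $f\in W^{1,1}(\Ss^N)$,
\begin{equation}\label{eq:BH}
\int\Big|f-\int f\,d\nu^{N}\Big|\,d\nu^{N}\leq C\int\Big(\sum_{j=1}^N|\nabla_jf|^2\Big)^{1/2}d\nu^{N}.
\end{equation}
We also use Wiener's maximal ergodic theorem: if $(Z_r)_{r\geq0}$ is a measurable stationary process and $p>1$, then
\begin{equation}\label{eq:wiener}
\Big\|\sup_{r>0}\frac1r\int_0^r|Z_s|\,ds\Big\|_{L^p}\leq C_p\|Z_0\|_{L^p}.
\end{equation}

\section{The incompressible reference measures}\label{sec:class}

Every point of $\Ss$ has local coordinates in which $\nu$ is the Lebesgue measure: it suffices to replace one coordinate by a primitive of the density. We call them \emph{volume coordinates}.

\begin{proof}[Proof of Theorem \ref{thm:class}]
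The flow of a smooth divergence-free field $v$ preserves $\nu$. Its diagonal action then preserves $\lambda$, and its action on $\PP$ preserves $Q_\Pi$. Hence $Q_\Pi$ is incompressible.

Conversely, let $Q$ be incompressible. Sample $\mu$ from $Q$ and then, given $\mu$, independent points $\xi_1,\xi_2,\dots$ with law $\mu$. Let $\mathcal R$ be the partition of $\N$ in which $l$ and $l'$ are in the same block when $\xi_l=\xi_{l'}$, and let $\mathcal R_n$ be its restriction to $\{1,\dots,n\}$.

\textbf{Step 1}: given $\mathcal R$, the values on the blocks are independent with law $\nu$. The law of $(\xi_1,\dots,\xi_n)$ is $\rho_n=\int\mu^{\otimes n}dQ$. Testing incompressibility with $F=L_{\phi_1}\cdots L_{\phi_n}$, and using the density of the span of tensor products in $C^1(\Ss^n)$, we get
\[\int\sum_{l=1}^nv(y_l)\cdot\nabla_lf\,d\rho_n=0\qquad\text{for all }f\in C^1(\Ss^n)\]
and all smooth divergence-free $v$. So $\rho_n$ is invariant under the diagonal action of the flow of $v$. This action preserves each of the sets on which $\mathcal R_n$ is constant. If the partition has $k$ blocks, such a set is a copy of the space $\mathcal C_k$ of $k$-tuples of distinct points of $\Ss$.

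Take $(y_1,\dots,y_k)\in\mathcal C_k$ and volume coordinates around each $y_l$. Since $d\geq2$, cutting off a linear stream function gives a smooth divergence-free field which equals a given coordinate vector near one $y_l$ and vanishes near the others. Therefore the restriction of $\rho_n$ to $\mathcal C_k$ is locally translation invariant, that is, locally a multiple of $\nu^k$. The space $\mathcal C_k$ is connected, again because $d\geq2$, so the multiple is constant.

We have shown that, given $\mathcal R_n$, the values on its blocks are independent with law $\nu$. For $n'\geq n$, this applies in particular to the values on the blocks which meet $\{1,\dots,n\}$, given $\mathcal R_{n'}$. Letting $n'\to\infty$ proves the claim.

\textbf{Step 2}: conclusion. Almost surely $n^{-1}\sum_{l\leq n}\delta_{\xi_l}\to\mu$. Moreover, each atom of $\mu$ corresponds to a block whose asymptotic frequency is its mass, and all the other blocks are singletons. Rank the blocks of positive frequency, breaking ties by their least elements. The ranking and the sequence $\ba$ of the frequencies depend only on $\mathcal R$. By Step 1, given $\mathcal R$, the positions $x_1,x_2,\dots$ of the ranked atoms and the values on the singletons are independent with law $\nu$. By the law of large numbers, the singletons contribute $a_0\nu$ to the limit. Hence $\mu=a_0\nu+\sum_ia_i\delta_{x_i}$, and $Q=Q_\Pi$ with $\Pi$ the law of $\ba$.
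\end{proof}

\section{Non-uniqueness for slowly decaying masses}\label{sec:counter}

The two counterexamples are instances of one construction. The particles are divided into blocks, which move one at a time, with the stages accumulating at $t=0$. Each block receives a very small displacement from the block that moved just before it, and then amplifies that displacement.

\subsection{Amplification by random shears}
Let $A\geq1$, let $n$ be even, and let $S\in\mathbb C$ and $\theta_0,\dots,\theta_n\in[0,1]$. We apply to $(u,w)\in\R^2$, for $l=0,1,\dots,n$ in this order, the maps
\begin{equation}\label{eq:shears}
\begin{aligned}
w&\mapsto w+\operatorname{Re}(e^{2\pi\ii\theta_0}S)&&\text{for }l=0,\\
u&\mapsto u+A\sin2\pi(w+\theta_l)&&\text{for odd }l,\\
w&\mapsto w+A\sin2\pi(u+\theta_l)&&\text{for even }l\geq2.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:amp}
There are absolute constants $A$ and $C$ with the following property. Let the phases $\theta_l$ be independent and uniform, and let $|S-\tilde S|\geq16^{-n}$. Starting from a common point, let $w$ and $\tilde w$ be the final second coordinates obtained with $S$ and $\tilde S$. Then $\E\|w-\tilde w\|^{-1/4}\leq C$.
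\end{lemma}

\begin{proof}
If $\theta$ is uniform, the density of $\cos2\pi\theta$ belongs to $L^{3/2}(-1,1)$. By H\"older's inequality, for all $\kappa\in\R$ and $L>0$,
\begin{equation}\label{eq:cos}
\E\|\kappa+L\cos2\pi\theta\|^{-1/4}\leq C\Big(\int_{-1}^1\|\kappa+Lr\|^{-3/4}dr\Big)^{1/3}\leq C_0(1+L^{-1/4}),
\end{equation}
with an absolute constant $C_0\geq1$. Take $A=(2C_0)^4$. Let $\delta_l$ be the difference, between the two trajectories, of the coordinate changed at step $l$. By \eqref{eq:cos},
\[\E\|\delta_0\|^{-1/4}\leq C_0(1+|S-\tilde S|^{-1/4})\leq C_0(1+2^n).\]
For $l\geq1$ we have $\delta_l=\kappa+2A\sin(\pi\delta_{l-1})\cos(2\pi\theta_l+\kappa')$, where $\kappa$ and $\kappa'$ depend only on the earlier phases. Since $|\sin\pi r|\geq2\|r\|$, estimate \eqref{eq:cos} gives
\[\E\|\delta_l\|^{-1/4}\leq C_0+\tfrac12\E\|\delta_{l-1}\|^{-1/4}.\]
By iteration, $\E\|\delta_n\|^{-1/4}\leq4C_0$.
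\end{proof}

From now on $A$ has this value.

\subsection{The cascade}\label{subsec:cascade}
Fix an open set $U\subset\Ss$ with coordinates
\[(u,z,w)\in(0,1)\times(0,1)^{d-2}\times\R/\Z,\]
smooth up to the boundary, in which $\nu$ is a constant multiple of the Lebesgue measure. One obtains it from volume coordinates by using area-preserving polar coordinates on an annulus in the first two variables.

A cascade is specified by the following data, for $k\geq1$. They are Borel functions of $\ba$, except that the sets in (D1) may also depend on $\bx$.
\begin{itemize}
\item[(D1)] Disjoint sets of indices $I_k\subset\N$, and open sets $U_k\subset\Ss$. Let $\omega$ consist of $\ba$, the sets $I_k$, and the points $x_i$ whose index is in no $I_k$. We require that, under $\Pi\otimes\lambda$ and given $\omega$, the blocks $x^k:=(x_i)_{i\in I_k}$ be independent, with law the normalized product measure $\lambda_k$ on $E_k:=U_k^{I_k}$.
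\item[(D2)] Smooth cut-offs $\chi_i:E_k\to[0,1]$ for $i\in I_k$. Each $\chi_i$ is invariant under translations of the $w$ coordinate of any particle in $U$, and vanishes unless $x_i$ lies in a fixed compact subset of $U\cap U_k$. Either $U_k=\Ss$ and $I_k$ is finite, or $\chi_i$ is a function of $x_i$ alone.
\item[(D3)] Integers $m_k\geq2$, numbers $\alpha_k,\beta_k\in(0,1]$, and durations $\Delta_k>0$ with sum $T$.
\end{itemize}
Define the \emph{signal} of the $k$-th block and its threshold by
\begin{equation}\label{eq:signal}
S_k(x^k):=\beta_k\sum_{i\in I_k}a_i\,\chi_i(x^k)\,e^{2\pi\ii w_i},\qquad s_k:=\alpha_k\beta_km_k^{-3}.
\end{equation}
Note that $|S_k|\leq1$. Let $n_k$ be the least even integer with $16^{-n_k}\leq s_{k+1}$, and set $\tau_k:=\Delta_k/(n_k+1)$ and $t_k:=\sum_{k'\geq k}\Delta_{k'}$.

The $k$-th \emph{stage} is the interval $[t_{k+1},t_k]$. We divide it into $n_k+1$ steps of length $\tau_k$, numbered $l=0,\dots,n_k$. Let $\eta_{k,l}(t)\geq0$ be a fixed smooth bump function, rescaled so that it is supported inside step $l$ and has integral one. Given phases $\theta=(\theta_{k,l})$, only the $k$-th block moves during the $k$-th stage, according to
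\begin{equation}\label{eq:system}
\dot x_i=m_k^{-1}\eta_{k,l}(t)\,v_{i,l}\qquad\text{for }i\in I_k\text{ and }t\text{ in step }l,
\end{equation}
where
\begin{align*}
v_{i,0}&=\chi_i\operatorname{Re}\big(e^{2\pi\ii\theta_{k,0}}S_{k+1}\big)\,\partial_w,\\
v_{i,l}&=A\chi_i\sin2\pi(m_kw_i+\theta_{k,l})\,\partial_u+\frac{A\,\partial_{u_i}\chi_i}{2\pi m_k}\cos2\pi(m_kw_i+\theta_{k,l})\,\partial_w&&(l\text{ odd}),\\
v_{i,l}&=A\chi_i\sin2\pi(m_ku_i+\theta_{k,l})\,\partial_w&&(l\geq2\text{ even}).
\end{align*}
Each $v_{i,l}$ is divergence-free in $x_i$. So, for a fixed value $S$ of $S_{k+1}$, the flow of \eqref{eq:system} consists of bijections of $E_k$ which preserve $\lambda_k$. We denote by $F_k(\cdot,S)$ the map at the end of the stage.

A Borel set $G_k\subset E_k$ is \emph{good} if every $x^k\in G_k$ has a distinguished index $j\in I_k$ with two properties. First, $a_j\geq\alpha_k$. Second, for all phases and all $|S|\leq1$, the trajectory of $x^k$ stays in the interior of $\{\chi_j=1\}$ during the whole stage. The set $G_k$ and the index $j$ are required to be measurable and invariant under translations of the $w$ coordinates. We allow the cascade to be defined only for some values of $\ba$. For the other values nothing moves, and we put $S_k=0$.

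\begin{prop}\label{prop:cascade}
Assume that there are good sets such that, with positive probability, the cascade is defined and
\begin{equation}\label{eq:summable}
\sum_k\big(\lambda_k(E_k\setminus G_k)+m_k^{-1/4}\big)<\infty.
\end{equation}
Then there are deterministic phases, an index $k_0$, and a random solution $X$ of \eqref{eq:system} on $[0,T]$ such that:
\begin{enumerate}
\item $(\ba,X(t))$ has law $\Pi\otimes\lambda$ for every $t$;
\item $S_{k_0}(X^{k_0}(T))$ is not almost surely a function of $(\ba,X(0))$.
\end{enumerate}
Suppose in addition that $\mu_t:=\emb(\ba,X(t))$ almost surely solves \eqref{eq:NL} for a bounded field $b$, and that $S_{k_0}(X^{k_0}(T))$ is a Borel function of $\mu_T$. Then $b$ is $Q$-divergence-free and \eqref{eq:CE} has a solution satisfying \eqref{eq:bad}.
\end{prop}

\begin{proof}
We first take the phases random, independent and uniform. In Steps 1 and 2 we condition on $\omega$.

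\textbf{Step 1}: one stage. Let $|S|,|\tilde S|\leq1$ with $|S-\tilde S|\geq s_{k+1}$. Let $x^k$ have law $\lambda_k$ and be independent of the phases, and put $y=F_k(x^k,S)$ and $\tilde y=F_k(x^k,\tilde S)$. We claim that
\begin{equation}\label{eq:onestage}
\Prob\big(|S_k(y)-S_k(\tilde y)|<s_k\big)\leq\varepsilon_k:=\lambda_k(E_k\setminus G_k)+Cm_k^{-1/4}.
\end{equation}
If $x^k\in G_k$, the pair $(m_ku_j,m_kw_j)$ undergoes exactly the maps \eqref{eq:shears}. By Lemma \ref{lem:amp}, outside an event of probability $Cm_k^{-1/4}$ the final coordinates satisfy $\|m_k(w_j-\tilde w_j)\|\geq1/m_k$. Consequently
\[Z:=e^{2\pi\ii w_j}-e^{2\pi\ii\tilde w_j}\qquad\text{satisfies}\qquad|Z|\geq4m_k^{-2}.\]
Write $S_k(y)-S_k(\tilde y)=\beta_ka_jZ+Z'$, where $Z'$ collects the other particles. Now translate the initial value of $w_j$ by $r/m_k$, with $r\in\{0,\dots,m_k-1\}$. This translation preserves $\lambda_k$ on $G_k$, preserves $j$, and commutes with the flow. It leaves $Z'$ unchanged and multiplies $Z$ by $e^{2\pi\ii r/m_k}$. The $m_k$ resulting values of $\beta_ka_jZ+Z'$ are at mutual distance at least $4\beta_ka_j|Z|/m_k\geq16s_k$, so at most one of them has modulus less than $s_k$. This proves \eqref{eq:onestage}.

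The same argument, with $Z=e^{2\pi\ii w_j}$, gives \eqref{eq:onestage} when $y$ and $\tilde y$ are independent with law $\lambda_k$.

\textbf{Step 2}: solving backwards. Let $y^1,y^2,\dots$ be independent with laws $\lambda_k$, and independent of the phases. Define $x^k$ by
\begin{equation}\label{eq:recursion}
y^k=F_k\big(x^k,S_{k+1}(y^{k+1})\big).
\end{equation}
Let the $k$-th block of $X$ rest at $x^k$ until time $t_{k+1}$, follow \eqref{eq:system} during its stage, and then rest at $y^k$. This is a solution. Fix the phases. For $t>0$, the configuration $X(t)$ is obtained from $(y^k)_k$ by finitely many measure-preserving maps. Any finite number of blocks of $X(0)$ coincide with those of $X(t)$ for small $t$. Hence (1) holds for every choice of the phases. In particular $x^1,\dots,x^{k-1},y^k$ are independent, and they are independent of the phases.

\textbf{Step 3}: proof of (2). Choose $k_0$ such that $\sum_{k\geq k_0}\varepsilon_k\leq1/2$ for a set of $\omega$ of positive probability, and condition on such an $\omega$. Put $f:=S_{k_0}(y^{k_0})$. Given $k>k_0$, replace $y^k$ by an independent copy, and recompute $y^{k-1},\dots,y^{k_0}$ from \eqref{eq:recursion} with the same $x^{k-1},\dots,x^{k_0}$ and the same phases. Call $\tilde f$ the new value of $f$. Applying Step 1 at the levels $k,k-1,\dots,k_0$, we find $\Prob(|f-\tilde f|\geq s_{k_0})\geq1/2$.

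Given $\mathcal F_k:=\sigma(\theta,x^1,\dots,x^{k-1})$, the variables $f$ and $\tilde f$ are independent and identically distributed. Thus
\[\E\big|f-\E[f\,|\,\mathcal F_k]\big|^2=\tfrac12\E|f-\tilde f|^2\geq\tfrac14s_{k_0}^2.\]
Let $k\to\infty$, using martingale convergence, and integrate over $\omega$. We obtain
\[\E\big|f-\E[f\,|\,\theta,\omega,X(0)]\big|^2>0.\]
By Fubini's theorem, (2) holds for some deterministic choice of $\theta$.

\textbf{Step 4}: two solutions. The law $\Lambda$ of $\bmu$ is a regular plan with all marginals equal to $Q$. So $b$ is $Q$-divergence-free. By (2), there is a real Borel function $F$ with $|F|\leq1/2$ such that $g:=F(\mu_T)-\E[F(\mu_T)\,|\,\mu_0]$ is not almost surely zero. The marginals $M_t$ of the plan $(1+g)\Lambda$ solve \eqref{eq:CE}, with $M_0=Q$ and $M_t\leq2Q$. Finally,
\[\int F\,dM_T-\int F\,dQ=\E[gF(\mu_T)]=\E[g^2]>0.\qedhere\]
\end{proof}

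\subsection{A counterexample whenever the series converges}
To include the endpoint, we put $\Sigma_1(\ba):=\sup_nn^{-1}\log(1/a_n)$.

\begin{prop}\label{prop:sharp}
Let $Q=Q_\Pi$ and $p\in[1,\infty)$, and assume that $\Sigma_p(\ba)<\infty$ with positive $\Pi$-probability. Then there is a bounded $Q$-divergence-free $b\in\WW^p(Q)$ for which \eqref{eq:CE} has a solution satisfying \eqref{eq:bad}.
\end{prop}

\begin{proof}
Fix $R$ with $\Pi(\Sigma_p\leq R)>0$. We define a cascade when $\Sigma_p(\ba)\leq R$; in this case all the $a_n$, $n\geq1$, are positive. The constants below may depend on $R$, $p$, $T$ and $\Ss$, but not on $\ba$ or $k$.

\textbf{Step 1}: blocks and durations. Let $N_0$ be the largest $n$ with $a_n=a_1$, and let $N_k$ be the largest $n$ with $a_n=a_{2N_{k-1}+1}$. Set
\[I_k:=\{N_{k-1}+1,\dots,N_k\},\qquad U_k:=\Ss,\qquad\alpha_k:=a_{N_k},\qquad m_k:=\lceil\alpha_k^{-10}\rceil,\qquad\beta_k:=m_k^{-1}.\]
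Atoms of equal mass are never separated by the blocks, and
\[|I_k|\geq2,\qquad N_k\geq2^k,\qquad N_k/2\leq|I_k|\leq N_k\leq1/\alpha_k.\]
By definition, $n_k\leq C\log(1/\alpha_{k+1})$. The ranges $2N_k<n\leq4N_k$ are disjoint, and $a_n\leq\alpha_{k+1}$ in the $k$-th one. Hence, if $p>1$, the numbers $h_k:=n_k|I_k|^{-1/p}$ satisfy
\[\sum_kh_k^{p'}\leq C\sum_k\sum_{2N_k<n\leq4N_k}\Big(\frac{\log(1/a_n)}{n}\Big)^{p'}\leq C.\]
If $p=1$, we have directly $\sup_kh_k\leq C$. In both cases $n_k\leq C/\alpha_k$.

Take $\Delta_k$ proportional to $2^{-k}+h_k^{p'}$ if $p>1$, and to $2^{-k}$ if $p=1$. Then
\begin{equation}\label{eq:budget}
|I_k|^{-1}\Delta_k\tau_k^{-p}\leq Ch_k^p\Delta_k^{1-p}\leq C,\qquad\frac1{m_k\tau_k}\leq C\alpha_k^{9}2^k\leq C.
\end{equation}

\textbf{Step 2}: cut-offs. Choose $H\in C_c^\infty(U;[0,1])$, independent of $w$, with maximum value $1$ at a point $(u^*,z^*)$, and equal to $1-c|(u,z)-(u^*,z^*)|^2$ wherever $H\geq1/4$. Choose a smooth $\psi:\R\to[0,1]$ which is $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$. With $\delta_k:=\alpha_k^6$, put
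\[\chi_i:=\prod_{j\in I_k\setminus\{i\}}\psi\Big(\frac{H(x_i)-H(x_j)}{\delta_k}\Big),\qquad i\in I_k.\]
The sets $\{\chi_i>0\}$ are disjoint, so by symmetry each has measure at most $1/|I_k|$. The full gradient on $E_k$ satisfies
\begin{equation}\label{eq:chi}
|\nabla\chi_i|\leq C\alpha_k^{-7},\qquad|\nabla\partial_{u_i}\chi_i|\leq C\alpha_k^{-14}.
\end{equation}

Let $G_k$ be the set where one value $H(x_j)$ exceeds all the others by at least $2\delta_k$. Consider the motion in which the $j$-th particle follows the rescaled shears \eqref{eq:shears} and the others are at rest. It changes $H(x_j)$ by at most $C(1+An_k)/m_k\leq C\alpha_k^9$, which is less than $\delta_k$ for large $k$. Near this trajectory $\chi_j=1$ and the other cut-offs vanish, so it is the solution of \eqref{eq:system}. Thus $G_k$ is good for large $k$; for the other $k$ we use the empty set.

For $r\geq1/2$ we have $\nu(\{|H-r|<2\delta_k\})\leq C\sqrt{\delta_k}$. Distinguishing whether or not all the values $H(x_i)$ are less than $1/2$, we get, for large $k$,
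\[\lambda_k(E_k\setminus G_k)\leq e^{-c|I_k|}+C|I_k|^2\sqrt{\delta_k}\leq e^{-c|I_k|}+C\alpha_k.\]
So \eqref{eq:summable} holds.

\textbf{Step 3}: the field. Suppose that the ranked masses $\ba$ of the atoms $x_i$ of $\mu$ satisfy $\Sigma_p(\ba)\leq R$. We let $b(t,x_i,\mu)$ be the velocity \eqref{eq:system} of the $i$-th particle, and we put $b=0$ in all other cases. By symmetry, this does not depend on how atoms of equal mass are ordered, so $b$ is a Borel non-local field. For the same reason, each signal is a Borel function of $\mu$. By \eqref{eq:budget} and \eqref{eq:chi}, $b$ is bounded. In Proposition \ref{prop:cascade}, the points $X_i(t)$ are almost surely distinct for a.e.\ $t$, and so $\emb(\ba,X(t))$ solves \eqref{eq:NL}.

It remains to check that $b\in\WW^p(Q)$. We have $b_0=0$ almost everywhere, and $b_i=0$ for $1\leq i\leq N_0$. For $i\in I_k$, the field $b_i$ vanishes outside the $k$-th stage and outside $\{\chi_i>0\}$. Its derivatives fall on the trigonometric factors, on the cut-offs, or on $S_{k+1}$. Their contributions to $\tau_k|Db_i|$ are bounded, respectively, by
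\[C,\qquad C\alpha_k^{-1/2}\big(m_k^{-1}\alpha_k^{-7}+m_k^{-2}\alpha_k^{-14}\big),\qquad C\alpha_{k+1}^{-1/2}\beta_{k+1}\alpha_{k+1}^{-7}.\]
All three are at most $C$. By \eqref{eq:budget},
\[\int_0^T\!\!\int\big(|b_i|^p+|Db_i|^p\big)\,d\lambda\,dt\leq C|I_k|^{-1}\Delta_k\tau_k^{-p}\leq C.\]
Proposition \ref{prop:cascade} concludes the proof.
\end{proof}

\subsection{A counterexample with a smooth interaction}

\begin{proof}[Proof of Theorem \ref{thm:kernel}]
Fix $R$ such that, with positive probability,
\begin{equation}\label{eq:stretched}
a_n\geq\exp(-Rn^\gamma)\qquad\text{for all }n\geq1.
\end{equation}
We define a cascade for every $\ba$. Let $U_k\subset U$ be the strip where $2^{-k}<u<2^{1-k}$, and let $I_k:=\{i\geq1:x_i\in U_k\}$. In the variables $(u,z)$ the strip is a box. Let $U_k'$ and $U_k''$ be the concentric boxes, times the circle, whose sides are one half and one quarter as long. Choose $\chi^k\in C_c^\infty(U_k;[0,1])$, independent of $w$, equal to $1$ on $U_k'$, and with derivatives of order $r$ bounded by $C_r2^{rk}$. We take $\chi_i:=\chi^k(x_i)$ for $i\in I_k$, and
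\[m_k:=8^k,\qquad\alpha_k:=\exp\big(-R(k2^k)^\gamma\big),\qquad\beta_k:=e^{-k^2},\qquad\Delta_k:=\frac{6T}{\pi^2k^2}.\]
Then $n_k\leq C(k2^k)^\gamma\leq C2^k$.

Let $G_k$ be the set where some particle of mass at least $\alpha_k$ lies in $U_k''$, and let $j$ be the first such particle. During the stage it moves by at most $C(1+An_k)/m_k\leq C4^{-k}$, and its $z$ coordinates do not change. So $G_k$ is good for large $k$. If \eqref{eq:stretched} holds, the first $k2^k$ particles have mass at least $\alpha_k$, whence
\[\E\big[\lambda_k(E_k\setminus G_k)\,\big|\,\ba\big]\leq(1-\nu(U_k''))^{k2^k}\leq e^{-ck}.\]
Thus \eqref{eq:summable} holds with positive probability.

In the steps $l\geq1$, the right-hand side of \eqref{eq:system} is a function of $t$ and $x_i$ only. We call it $V(t,x_i)$, and we put $V=0$ in the steps $l=0$. For $x=(u,z,w)$ and $y=(u',z',w')$, define
\[K(t,x,y):=\sum_{k\geq1}\frac{\beta_{k+1}}{m_k}\,\eta_{k,0}(t)\,\chi^k(x)\,\chi^{k+1}(y)\cos2\pi(w'+\theta_{k,0})\,\partial_w.\]
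Both fields are divergence-free in $x$. Moreover $K(t,x,x)=0$ and $\int K(t,x,y)\,d\nu(y)=0$. Therefore \eqref{eq:twobody} gives the atoms the velocities \eqref{eq:system} and leaves the part $a_0\nu$ unchanged. The signal $S_k$ equals $\beta_k\int\chi^ke^{2\pi\ii w}d\mu$, which is a function of $\mu$.

Since $1/\tau_k\leq Ck^22^k$, the derivatives of order $r$ of the $k$-th term of $K$ are bounded by $C_r8^{(r+1)k}e^{-k^2}$. Hence $K$ is smooth up to $t=0$. During the $k$-th stage, $V$ is supported in $U_k$, with $|V|\leq C/(m_k\tau_k)\leq C$ and $|\nabla V|\leq C/\tau_k$. So, if $\gamma p<1$,
\[\int_0^T\!\!\int|\nabla V|^p\,d\nu\,dt\leq C\sum_k2^{-k}\Delta_k\tau_k^{-p}\leq C\sum_k2^{-k}(k2^k)^{\gamma p}k^{2p}<\infty.\]
Proposition \ref{prop:cascade} concludes the proof.
\end{proof}

\section{A uniqueness theorem for Sobolev non-local vector fields}\label{sec:uniq}

In this section $Q=Q_\Pi$ and $p\in(1,\infty)$.

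\subsection{Reduction to a system of particles}
The following lemma is a form of the atomic superposition principle of \cite[Theorems 1.3 and 6.9]{Pin25}, and rests like it on a cut-off around the diagonal. We include a proof because we allow a diffuse part and need to know that the atoms never meet.

\begin{lemma}\label{lem:atomic}
Let $b\in\WW^p(Q)$ and let $\Lambda$ be a regular plan. For $\Lambda$-a.e.\ $\bmu$ there are $\ba\in\overline{\mathbf T}$ and absolutely continuous curves $X_i$, for $i\geq1$ with $a_i>0$, which never meet and satisfy
\[\mu_t=a_0\nu+\sum_ia_i\delta_{X_i(t)}\quad\text{for all }t,\qquad\dot X_i(t)=b(t,X_i(t),\mu_t)\quad\text{for a.e. }t.\]
\end{lemma}

\begin{proof}
Let $\varphi\in C_c^\infty(\R^D)$ be equal to $1$ near the origin and supported in the unit ball, and let $\varphi_\varepsilon:=\varphi(\cdot/\varepsilon)$. Put
\[R_\varepsilon(\bmu):=\int_0^T\!\!\iint|\nabla\varphi_\varepsilon(x-y)|\,|b(t,x,\mu_t)|\,d\mu_t(x)\,d\mu_t(y)\,dt.\]
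We estimate $\int R_\varepsilon\,d\Lambda$ by means of $(\mathfrak e_t)_\sharp\Lambda\leq CQ$ and \eqref{eq:campbell}. In the $i$-th term, the atom at $x_i$ does not contribute to the integral in $y$, because $\nabla\varphi_\varepsilon(0)=0$. The rest of $\mu$ does not depend on $x_i$. The norm of $\nabla\varphi_\varepsilon(\cdot-y)$ in $L^d(\nu)$ is bounded uniformly in $y$ and $\varepsilon$. So we may integrate first in $x_i$ and use H\"older's inequality, which gives
\[\int R_\varepsilon\,d\Lambda\leq C\int\sum_{i\geq0}a_i\int_0^T\!\!\int\sup_{y\in\Ss}\|b_i\|_{L^{d'}(B(y,\varepsilon),\,dx_i)}\,d\lambda\,dt\,d\Pi,\qquad d'=\frac d{d-1}.\]
By the Sobolev embedding, the supremum tends to zero and is bounded by $C\|b_i\|_{W^{1,1}(dx_i)}$. By dominated convergence, $\int R_\varepsilon\,d\Lambda\to0$. Along a subsequence, $R_\varepsilon(\bmu)\to0$ for $\Lambda$-a.e.\ $\bmu$.

Fix such a curve, and let $\sigma$ be given by Theorem \ref{thm:sup}(a). Taking $\varphi$ even, the total variation of $t\mapsto\varphi_\varepsilon(\gamma_t-\gamma_t')$ has mean at most $2R_\varepsilon(\bmu)$ under $\sigma\otimes\sigma$. By Fatou's lemma, for almost every pair $(\gamma,\gamma')$ the indicator of $\{\gamma_t=\gamma'_t\}$ is constant in $t$. Hence, for every $t$,
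\[\sum_x\mu_t[x]^2=\sigma\otimes\sigma(\{\gamma_t=\gamma_t'\})=\sigma\otimes\sigma(\{\gamma=\gamma'\})=\sum_\gamma\sigma[\gamma]^2.\]
On the other hand, $\mu_t[x]\geq\sum_{\gamma:\gamma_t=x}\sigma[\gamma]$. It follows that evaluation at time $t$ is a mass-preserving bijection from the atoms of $\sigma$ onto those of $\mu_t$. We take as $X_i$ the atoms of $\sigma$.

Finally, for $\Lambda$-a.e.\ $\bmu$ the diffuse part of $\mu_t$ is a multiple of $\nu$ at all rational times. The formula for $\mu_t$ follows at those times, and then at all times by continuity.
\end{proof}

\subsection{Uniqueness}
For weights $c_1,\dots,c_N>0$ and a function $f$ on $\Ss^N$, we write
\[d_c(x,y)^2:=\sum_{j}c_j|x_j-y_j|^2,\qquad|\nabla f|_c^2:=\sum_jc_j^{-1}|\nabla_jf|^2.\]
The proof of the next lemma is given in Section \ref{subsec:lusin}.

\begin{lemma}\label{lem:lusin}
There is $C=C(\Ss,p)$, independent of $N$ and of the weights, with the following property. For every Borel $f\in L^p(0,T;W^{1,p}(\Ss^N))$ there is a Borel $g:[0,T]\times\Ss^N\to[0,\infty]$ such that
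\begin{equation}\label{eq:lusin}
|f(t,x)-f(t,y)|\leq\big(g(t,x)+g(t,y)\big)\,d_c(x,y)\qquad\text{for all }t\text{ and }x\neq y,
\end{equation}
and $\|g\|_{L^p}\leq C\big\||\nabla f|_c\big\|_{L^p}$, the norms being taken with respect to $dt\otimes\nu^N$.
\end{lemma}

\begin{teorema}\label{thm:uniq}
Assume that $\Sigma_p(\ba)=\infty$ for $\Pi$-a.e.\ $\ba$, and let $b\in\WW^p(Q)$. Two regular plans with the same initial marginal coincide, and under each of them the curve is almost surely a Borel function of its initial point.
\end{teorema}

\begin{proof}
Let $\bmu$ and $\bmu'$ be random curves distributed according to the two plans, with $\mu_0=\mu_0'$, and conditionally independent given $\mu_0$. It suffices to prove that $\bmu=\bmu'$ almost surely. Indeed, the plans then coincide, and a random curve which equals a conditionally independent copy of itself has a Dirac conditional law.

\textbf{Step 1}: labels. Under $\Pi\otimes\lambda$, the conditional law of $(\ba,\bx)$ given $\emb(\ba,\bx)=\mu$ has a simple description. The sequence $\ba$ lists the masses of the atoms of $\mu$, atoms of equal mass are placed in uniformly random order, and the unused coordinates are independent with law $\nu$.

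Label $\mu_0$ in this way, with additional independent randomness. Follow the labelled atoms along $\bmu$ and $\bmu'$ by Lemma \ref{lem:atomic}, and keep the unused coordinates fixed. This gives two solutions $X$ and $Y$ of
\[\dot X_i=b_i(t,\ba,X)\qquad(i\geq1,\ a_i>0),\]
with $X(0)=Y(0)$. They are measurable, since the finitely many atoms of a given mass never meet and so can be followed continuously in only one way.

Given $\bmu$, the labelling $X(t)$ of $\mu_t$ is again uniformly random. Hence the law of $(\ba,X(t))$ is at most $C\,\Pi\otimes\lambda$, and the same holds for $Y$. We now condition on $\ba$. For almost every $\ba$, the conditional laws of $X(t)$ and $Y(t)$ are at most $C(\ba)\lambda$, first for rational $t$ and then for all $t$ by continuity. From now on $\ba$ is fixed and the constants may depend on it. If $a_1=0$ there is nothing to prove.

\textbf{Step 2}: a differential inequality for the $N$ heaviest atoms. Let $a_N>0$. For $1\leq i\leq N$, let $b_i^N$ be the average of $b_i$ in the variables $x_j$ with $j>N$. Apply \eqref{eq:BH} in the variables $x_{N+1},\dots,x_{N'}$ to the average of $b_i$ in the variables beyond $N'$, and let $N'\to\infty$. Since $\sum_{j>N}|\nabla_jb_i|^2\leq a_{N+1}|Db_i|^2$, we obtain
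\begin{equation}\label{eq:tail}
\int_0^T\!\!\int|b_i-b_i^N|\,d\lambda\,dt\leq C\sqrt{a_{N+1}}.
\end{equation}
Next apply Lemma \ref{lem:lusin} to the components of $b_i^N$, with $c_i=1$ and $c_j=a_j$ for $j\neq i$. By Jensen's inequality, the $L^p$ norm of $|\nabla b_i^N|_c$ is at most that of $|Db_i|$. We get functions $g_i^N$, bounded in $L^p$ uniformly in $i$ and $N$, such that for a.e.\ $t$
\[|b_i^N(t,X)-b_i^N(t,Y)|\leq\big(g_i^N(t,X)+g_i^N(t,Y)\big)\big(|X_i-Y_i|+D_N\big),\]
where
\[D_N(t):=\Big(\sum_{i=1}^Na_i|X_i(t)-Y_i(t)|^2\Big)^{1/2}.\]
Define
\[\Gamma_N:=\max_{1\leq i\leq N}\big(g_i^N(t,X)+g_i^N(t,Y)\big),\qquad e_N:=\sum_{i=1}^N\big(|b_i-b_i^N|(t,X)+|b_i-b_i^N|(t,Y)\big).\]
Since $\sum_ia_i\leq1$, almost surely and for a.e.\ $t$,
\begin{equation}\label{eq:gronwall}
\dot D_N\leq\Big(\sum_{i=1}^Na_i|\dot X_i-\dot Y_i|^2\Big)^{1/2}\leq2\Gamma_ND_N+e_N.
\end{equation}
Bounding the $p$-th power of the maximum by a sum, and using \eqref{eq:tail}, we also have
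\begin{equation}\label{eq:moments}
\E\int_0^T\Gamma_N^p\,dt\leq CN,\qquad\E\int_0^Te_N\,dt\leq CN\sqrt{a_{N+1}}.
\end{equation}
If there are exactly $N$ atoms, then $e_N=0$ and Gr\"onwall's lemma gives $X=Y$. We assume from now on that there are infinitely many.

\textbf{Step 3}: choice of the scales. Put
\[\ell_k:=\log(1/a_{2^k}),\qquad h_k:=2^{-k/p}\ell_k,\qquad\vartheta:=2^{1/(2p)}.\]
The sequence $\ell_k$ is non-decreasing and tends to infinity. The terms of $\Sigma_p(\ba)$ with $2^{k-1}<n\leq2^k$ add up to at most $Ch_k^{p'}$, so $\sum_kh_k^{p'}=\infty$. Let
\[\mathcal K:=\{k\geq1\ :\ \ell_k\geq\vartheta^k\ \text{ and }\ \ell_k\geq\vartheta\ell_{k-1}\}.\]
If $k\notin\mathcal K$, then $h_k\leq\vartheta^{-k}$ or $h_k\leq\vartheta^{-1}h_{k-1}$. Therefore, for every $n$,
\[\sum_{k=1}^nh_k^{p'}\leq\sum_{k\in\mathcal K,\,k\leq n}h_k^{p'}+C+\vartheta^{-p'}\sum_{k=1}^nh_k^{p'},\]
and we deduce that $\sum_{k\in\mathcal K}h_k^{p'}=\infty$.

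Let $\xi_k:=1+2^{-k/p}\|\Gamma_{2^k}\|_{L^p(0,T)}$. By \eqref{eq:moments}, $\sup_k\E\xi_k<\infty$. We claim that, almost surely,
\begin{equation}\label{eq:as}
\sum_{k\in\mathcal K}(h_k/\xi_k)^{p'}=\infty,\qquad\int_0^Te_{2^k}\,dt\leq e^{-\ell_k/4}\quad\text{for all large }k\in\mathcal K.
\end{equation}
The second property follows from the Borel--Cantelli lemma. Indeed, by \eqref{eq:moments} it fails at $k$ with probability at most $C2^ke^{-\ell_k/4}$, and $\ell_k\geq\vartheta^k$ on $\mathcal K$. For the first, suppose that the series is bounded on an event $\Omega_0$ of positive probability. By Markov's inequality, there is $L$ with $\Prob(\Omega_0\cap\{\xi_k\leq L\})\geq\Prob(\Omega_0)/2$ for all $k$. The integral of the series over $\Omega_0$ is then at least $\frac12\Prob(\Omega_0)L^{-p'}\sum_{k\in\mathcal K}h_k^{p'}=\infty$, a contradiction.

\textbf{Step 4}: crossing the scales takes infinite time. Fix a realization for which \eqref{eq:gronwall} and \eqref{eq:as} hold. We say that $P_k(t)$ holds if
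\[D_{2^k}(t)\leq e^{-\ell_k/4}.\]
All the properties $P_k(0)$ are true. Since $D_N$ is non-decreasing in $N$, $P_k(t)$ implies $P_{k-1}(t)$.

Let $k\in\mathcal K$ be large and assume $P_k(s)$. By \eqref{eq:gronwall}, \eqref{eq:as} and H\"older's inequality, for $t\geq s$,
\[D_{2^{k-1}}(t)\leq D_{2^k}(t)\leq2e^{-\ell_k/4}\exp\big(2\cdot2^{k/p}\xi_k(t-s)^{1/p'}\big).\]
Moreover $\ell_k-\ell_{k-1}\geq(1-\vartheta^{-1})\ell_k$. It follows that $P_{k-1}(t)$ holds whenever
\[0\leq t-s\leq T_k:=\Big(\frac{1-\vartheta^{-1}}{16}\,\frac{h_k}{\xi_k}\Big)^{p'}.\]
Given a large $k_0$, we can choose $k_1$ with $\sum_{k\in\mathcal K,\,k_0<k\leq k_1}T_k\geq T$, by \eqref{eq:as}. We start from $P_{k_1}(0)$ and lower the index one unit at a time. Each $k\in\mathcal K$ extends the time interval by $T_k$, and each other index leaves it unchanged. Thus $P_{k_0}(t)$ holds for all $t\in[0,T]$. Letting $k_0\to\infty$, we find $D_N\equiv0$ for every $N$. Hence $X=Y$ and $\bmu=\bmu'$.
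\end{proof}

\subsection{Proof of Lemma \ref{lem:lusin}}\label{subsec:lusin}
We compare $f(x)$ and $f(y)$ with the values of $f$ along two random paths that are likely to meet. The paths are Lipschitz and stationary, so that \eqref{eq:wiener} can replace the Hardy--Littlewood maximal theorem. This is a version of the method of rotations.

We denote by $\mathsf H$ the Hellinger distance, that is, the $L^2$ distance between the square roots of the densities. Its square is jointly convex, does not increase under Markov kernels, and is subadditive on products. Moreover, two probability measures $\rho,\rho'$ satisfy $(\rho\wedge\rho')(\text{whole space})\geq1-\mathsf H(\rho,\rho')$.

\textbf{Step 1}: a stationary random flight. Let $\phi$ be a smooth radial function on $\R^d$, positive near the origin, with $\int\phi^2=1$, and supported in a ball of radius less than half the injectivity radius of $\Ss$. Define a process $\zeta$ on $\Ss$ as follows. It moves along geodesics. Its velocity is sampled with density $\phi^2$ in the tangent space at time $0$, and afresh at the times $\tau,\tau+1,\tau+2,\dots$, where $\tau$ is uniform on $(0,1)$. If $\zeta(0)$ has law $\nu$, Liouville's theorem shows that $(\zeta,\dot\zeta)$ is stationary, and that $\dot\zeta(s)$ has density $\phi^2$ given $\zeta(s)$.

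Let $k_s(x)$ be the law of $\zeta(s)$ when $\zeta(0)=x$. We claim that
\begin{equation}\label{eq:hell}
\mathsf H(k_s(x),k_s(y))\leq C\,\frac{|x-y|}{s}\qquad\text{for all }s>0.
\end{equation}
A single flight of duration $s\leq1$ has the transition density
\[j_s(x,z)=s^{-d}\phi\big(\exp_x^{-1}(z)/s\big)^2\,\Theta(x,z),\]
where $\Theta$ is smooth and positive near the support. Hence $\|\nabla_x\sqrt{j_s(x,\cdot)}\|_{L^2(\nu)}\leq C/s$, which gives \eqref{eq:hell} for $j_s$. Also, by parallel transport of the velocity, two flights of the same duration from $x$ and $y$ can be coupled so that they end at distance at most $C|x-y|$.

By convexity we may condition on $\tau$. Within the time interval $[0,s]$, one of the first two flights lasts at least $\min\{s,1\}/2$. We couple the flight before it, if there is one, and use the bound for a single flight. By convexity and monotonicity, the left-hand side of \eqref{eq:hell} is at most $C|x-y|/\min\{s,1\}$. This proves the claim for bounded $s$.

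For large $s$, note that $j_1$ is smooth, preserves $\nu$, and is positive near the diagonal. As $\Ss$ is compact and connected, some iterate of $j_1$ is bounded below by a positive constant. After the first two flights, the two laws have densities at $L^1$ distance at most $C|x-y|$. By Doeblin's argument, after $n$ further full flights, with $n$ large, the densities are bounded below by $c$ and differ uniformly by at most $Ce^{-cn}|x-y|$. Their Hellinger distance is then at most $Ce^{-cn}|x-y|$. We can take $n\geq s-3$, which proves \eqref{eq:hell}.

\textbf{Step 2}: smooth functions. Let $f$ be smooth on $\Ss^N$. Take independent stationary flights $\zeta_j$, and put $\boldsymbol\zeta(r):=(\zeta_j(r/\sqrt{c_j}))_{j\leq N}$. The process
\[Z_r:=\frac d{dr}f(\boldsymbol\zeta(r))=\sum_jc_j^{-1/2}\,\nabla_jf(\boldsymbol\zeta(r))\cdot\dot\zeta_j(r/\sqrt{c_j})\]
is stationary. Given the positions, the velocities are independent, symmetric and bounded. By Khintchine's inequality, $\|Z_0\|_{L^p}\leq C\||\nabla f|_c\|_{L^p(\nu^N)}$. Define
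\[g_0(x):=\E\Big[\sup_{r>0}\frac1r\int_0^r|Z_s|\,ds\ \Big|\ \boldsymbol\zeta(0)=x\Big],\]
using the process started at $x$. By \eqref{eq:wiener}, $\|g_0\|_{L^p}\leq C\||\nabla f|_c\|_{L^p}$. If $\mathbf k_r(x):=\bigotimes_jk_{r/\sqrt{c_j}}(x_j)$ denotes the law of $\boldsymbol\zeta(r)$ started at $x$, then
\[\int|f(z)-f(x)|\,\mathbf k_r(x)(dz)\leq r\,g_0(x)\qquad\text{for all }r>0.\]
By \eqref{eq:hell} and subadditivity, $\mathsf H(\mathbf k_r(x),\mathbf k_r(y))\leq C_1d_c(x,y)/r$. For $r=2C_1d_c(x,y)$, the measure $\mathbf k_r(x)\wedge\mathbf k_r(y)$ therefore has mass at least $1/2$. Integrating $|f(x)-f(y)|\leq|f(z)-f(x)|+|f(z)-f(y)|$ against it, we get
\[|f(x)-f(y)|\leq4C_1\,d_c(x,y)\big(g_0(x)+g_0(y)\big).\]

\textbf{Step 3}: the general case. For $f$ smooth in $(t,x)$, apply Step 2 at each time. In general, we may assume $\nabla f\not\equiv0$. Write $f=\sum_nf_n$ almost everywhere, with $f_n$ smooth and $\sum_n\||\nabla f_n|_c\|_{L^p}\leq2\||\nabla f|_c\|_{L^p}$. Let $g$ be the sum of the functions associated with the $f_n$, and set $g=\infty$ on the null set where the series does not converge to $f$. Then \eqref{eq:lusin} and the bound on $g$ follow. \qed

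\section{Regular flows and mean-field equations}\label{sec:flows}

\subsection{Existence and stability of the flow}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume (1). By Theorem \ref{thm:sup}(b), a regular solution of \eqref{eq:CE} is the family of marginals of a regular plan. So (2) follows from Theorem \ref{thm:uniq}.

If $b$ is $Q$-divergence-free, Theorem \ref{thm:sup}(b) gives a regular plan with all marginals equal to $Q$. By Theorem \ref{thm:uniq} it has the form $\Phi_\sharp Q$, and $\Phi$ is a regular flow which preserves $Q$. Any other regular flow induces the same plan, and so it equals $\Phi$ almost everywhere. If $(M_t)$ is a regular solution, then $\Phi_\sharp M_0$ is a regular plan with initial marginal $M_0$. Hence $M_t=(\Phi_t)_\sharp M_0$ by (2). This proves (3).

If (1) fails, Proposition \ref{prop:sharp} gives the last assertion of the theorem. The solution \eqref{eq:bad} and the constant solution contradict both (2) and (3).
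\end{proof}

\begin{prop}\label{prop:stab}
Assume condition \textup{(1)} of Theorem \ref{thm:main}. Let $b\in\WW^p(Q)$ be $Q$-divergence-free, with flow $\Phi$. Let $b^n$ be non-local fields with regular flows $\Phi^n$, such that $(\Phi^n_t)_\sharp Q\leq CQ$ with $C$ independent of $n$, and
\[\int_0^T\!\!\int\!\!\int|b^n_t(x,\mu)-b_t(x,\mu)|\,d\mu(x)\,dQ(\mu)\,dt\to0.\]
Then $\sup_tW_2(\Phi_t^n(\mu),\Phi_t(\mu))\to0$ in $Q$-probability.
\end{prop}

\begin{proof}
We adapt the usual compactness argument of \cite{Amb04}. Let $\Lambda^n:=\Phi^n_\sharp Q$. For smooth $\phi$, put $B_\phi(t,\mu):=\int\nabla\phi\cdot b_t(\cdot,\mu)\,d\mu$, and define $B^n_\phi$ likewise. Then $B_\phi^n\to B_\phi$ in $L^1(dt\otimes Q)$. Hence the derivatives $\frac d{dt}L_\phi(\mu_t)=B^n_\phi(t,\mu_t)$ are uniformly integrable under $dt\otimes\Lambda^n$. Since $\PP$ is compact, using a countable dense family of $\phi$ shows that $(\Lambda^n)$ is tight.

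Let $\Lambda$ be a limit point. Its initial marginal is $Q$, and all its marginals are at most $CQ$. For every bounded continuous function $\tilde B$ on $[0,T]\times\PP$, passing to the limit gives
\[\int\Big|L_\phi(\mu_t)-L_\phi(\mu_0)-\int_0^t\tilde B(s,\mu_s)\,ds\Big|\,d\Lambda\leq C\|\tilde B-B_\phi\|_{L^1(dt\otimes Q)}.\]
Letting $\tilde B\to B_\phi$, we see that $\Lambda$ is a regular plan for $b$. By Theorem \ref{thm:uniq}, $\Lambda^n\to\Phi_\sharp Q$.

By Lusin's theorem, $\Phi$ is continuous on a compact set $\mathcal C\subset\PP$ of $Q$-measure as close to one as we wish. For $\varepsilon>0$, the set of curves with $\mu_0\in\mathcal C$ and $\sup_tW_2(\mu_t,\Phi_t(\mu_0))\geq\varepsilon$ is closed and $\Phi_\sharp Q$-null. Its $\Lambda^n$-measure therefore tends to zero, which proves the statement.
\end{proof}

\subsection{Two-body interactions}

\begin{proof}[Proof of Corollary \ref{co:DF}]
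For the Dirichlet--Ferguson measure, $a_0=0$ and $\Pi$ is the Poisson--Dirichlet law with parameter $\beta$. By \cite{Kin75}, $n^{-1}\log(1/a_n)\to1/\beta$ almost surely, so condition (1) of Theorem \ref{thm:main} holds. Moreover,
\begin{equation}\label{eq:PD}
\int\sum_{j\geq1}a_j^{s}\,d\Pi=\beta\int_0^1r^{s-1}(1-r)^{\beta-1}dr<\infty\qquad\text{for all }s>0.
\end{equation}
For $i\geq1$ we have, almost everywhere,
\[b_i=V(t,x_i)+\sum_{j\geq1,\,j\neq i}a_jK(t,x_i,x_j),\]
and therefore
\[|Db_i|\leq|\nabla V(t,x_i)|+\sum_{j\neq i}a_j|\nabla_xK(t,x_i,x_j)|+\Big(\sum_{j\neq i}a_j|\nabla_yK(t,x_i,x_j)|^2\Big)^{1/2}.\]
The $L^p$ norm of the last term is at most $\|\nabla K\|_{L^p}$ if $p\geq2$, by Minkowski's inequality. If $p<2$, it is at most $(\sum_ja_j^{p/2})^{1/p}\|\nabla K\|_{L^p}$, by the subadditivity of $r\mapsto r^{p/2}$. By \eqref{eq:PD}, $b\in\WW^p(Q)$.

For a cylinder function $F$ we have $\nabla_i(F\circ\emb)=a_i\nabla_WF(x_i,\mu)$, and each $b_i$ is divergence-free in $x_i$. So \eqref{eq:campbell} gives, for a.e.\ $t$,
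\[\int\!\!\int\nabla_WF\cdot b_t\,d\mu\,dQ=\int\sum_{i\geq1}\int\nabla_i(F\circ\emb)\cdot b_i\,d\lambda\,d\Pi=0.\]
Thus $b$ is $Q$-divergence-free, and Theorem \ref{thm:main} provides the flow.

The same computations apply to smooth divergence-free fields $V^n$ and $K^n$, and to the fields in which the sum over $j$ is restricted to $a_j>1/N$. All of them have flows which preserve $Q$. Their distances from $b$, in the norm of Proposition \ref{prop:stab}, are at most
\[\|V^n-V\|_{L^1}+\|K^n-K\|_{L^1}\qquad\text{and}\qquad\|K\|_{L^1}\int\sum_{j:\,a_j\leq1/N}a_j\,d\Pi,\]
respectively. Both tend to zero, and Proposition \ref{prop:stab} applies.
\end{proof}

\end{document}
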